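\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def \PO {{\mathbf{CP}}^{\,1}}
\def \Z {\mathbb{Z}}
\def \Sig {\Sigma}
\def \G {\Gamma}
\def \vp {\varphi}
\def \ve {\varepsilon}
\def \bd {\partial}
\def \x {\times}

\begin{document}

\baselineskip.525cm
\title[Fintushel-Stern manifolds which are complex surfaces]{Families of Fintushel-Stern $4$-manifolds which are complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

For thirty years the symplectic sum has been the main source of simply connected $4$-manifolds which lie outside algebraic geometry. To show that a given sum is not a complex surface, one appeals to its characteristic numbers or to its Seiberg-Witten invariant. When both agree with those of a surface of general type, there is no further test to apply. In \cite{FS}, Fintushel and Stern built many manifolds of just this kind. From a symplectic $4$-manifold $X$, a symplectic surface $C\subset X$ of square $0$ and genus at least $2$, and an integer $g\ge1$, their Construction I produces a symplectic manifold $Z(X,C,g)$. They showed that some of these violate the restrictions of Persson, Peters, and Xiao \cite{PPX}, and they conjectured \cite[\S3]{FS} that $Z(X,C,g)$ has no complex structure whenever $X$ is a complex surface and $C$ is a holomorphic curve. Their Construction II produces manifolds $Z'_{1,g,L}(X,C)$ homeomorphic to $Z(X,C,g)$, and they asked whether the two constructions give diffeomorphic manifolds.

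In this paper we show that the conjecture is false, and that for the most familiar choices of $X$ it fails for all, or almost all, $g$. Let $X(n,k)$ be the desingularized double cover of $\PO\x\PO$ branched along $2n$ lines of one ruling and $2k$ lines of the other, and let $C$ be a fiber of its fibration of genus $k-1$. Assume that $n\ge2$ and $k\ge3$. Thus $X(2,k)$ is the elliptic surface $E(k)$, and $X(n,3)$ is a Horikawa surface for $n\ge3$. We prove that
\emph{$Z(E(k),C,g)$ is diffeomorphic to a minimal complex surface of general type for every $k\ge 3$ and every $g\ge1$. The same is true of $Z(X(n,k),C,g)$ whenever $n-1$ divides $g$, and, if $n$ is even, for all $g$ outside a set of density zero.}
(See Theorem~\ref{main} and Corollary~\ref{almost}.) These examples are spin when $n$ and $k$ are both even. We also answer the question about Construction II: under the complementarity hypothesis of \cite{FS}, it gives the same manifolds as Construction I (Theorem~\ref{II}).

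The complex surfaces which appear are explicit. They are quotients of products of curves by dihedral groups, and they carry a fibration with multiple fibers of coprime multiplicities $p$ and $q$. For $k=2$ the two sides of our theorem would be the knot surgery manifold $E(n)_K$, for a torus knot $K$, and the elliptic surface $E(n)_{p,q}$. Seiberg-Witten theory tells these apart and recovers $p$ and $q$. For $k\ge3$ the two sides coincide, and only the number $npq-p-q$ survives in the smooth structure (Corollary~\ref{pq}).

Several diffeomorphisms between manifolds with the same Seiberg-Witten invariants are already known. Catanese and Wajnryb \cite{CW} proved that certain bidouble covers are diffeomorphic by writing them as fiber sums whose gluing maps differ by an element of a monodromy group. (See also \cite{Au}.) Yun \cite{Y} and Park and Yun \cite{PY} applied this idea to subfamilies of Construction III of \cite{FS}. Very recently, Akhmedov and Katzarkov \cite{AK} found diffeomorphisms between the two types of Horikawa surfaces; see also \cite{AAK}. We use the idea of \cite{CW} as well, applying it twice to a sum with at least three summands. The monodromy groups are computed with the help of the generating sets of Calderon and Salter \cite{CS1,CS2}. Point-pushing subgroups, which we need in \S\ref{mono}, were used to study such groups by Salter \cite{Sa}.

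Some of the questions in \cite{FS} remain unsettled. The spin Horikawa surfaces $H(m)$ are not among the $X(n,k)$, and we do not decide whether the particular manifolds $Z(H(m),C,g)$ can be complex. Nor do we treat the case where $X$ is a knot surgery on the K3-surface, or the nonsymplectic manifolds of \cite[\S5]{FS}.

All diffeomorphisms below preserve orientation, and $t_a$ denotes the right-handed Dehn twist about the curve $a$.

\section{Twisted fiber sums}\label{sums}

Fix $n\ge2$ and $g\ge0$, and let $F$ be a closed oriented surface of genus $G=2g+n-1$. By an {\bf involution} of $F$ we shall mean one with exactly $2n$ fixed points, so that the quotient has genus $g$. A simple closed curve is {\bf symmetric} for the involution $\eta$ if it is the preimage of an embedded arc in $F/\eta$ which joins two branch points and misses the others. Note that $\eta$ reverses the orientation of such a curve.

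Let $Q(\eta)$ be obtained from $(F\x D^2)/(\eta\x-1)$ by resolving its $2n$ nodes. It maps to $D^2/\pm1$ with one singular fiber, around which the monodromy is $\eta$. Given involutions $\eta_1,\dots,\eta_k$, take the flat $F$-bundle over the sphere with $2k$ holes whose monodromies are $\eta_1,\eta_1,\dots,\eta_k,\eta_k$, and fill in the corresponding copies of $Q$. Call the result
\[ W(\eta_1,\dots,\eta_k). \]
For $k=1$ this is the blown up ruled surface $M(n,g)$ of \cite[\S6]{FS}. In general it is the fiber sum of the $W(\eta_i)$, glued by the identity of $F$. In particular, the order of the $\eta_i$ does not matter.

\begin{lem}\label{vc} Let $v$ be a symmetric curve for $\eta$. Then $Q(\eta)$ has a Lefschetz fibration which agrees with the given fibration near the boundary and has $v$ as a vanishing cycle.
\end{lem}
\begin{proof} Since $n\ge2$, there are branch points in the complement of the arc which defines $v$. The classification of branched double covers then shows that all pairs $(\eta,v)$ are equivalent, and so it suffices to treat one of them.

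Choose a simple branched cover $[s:s']:\Sig_g\to\PO$ of degree $2n$ such that $s$ has simple zeros. Here $s$ and $s'$ are sections of a line bundle of even degree, which we write as $\mathcal L^2$. Take $F=\{y\in\mathcal L\mid y^2=s\}$ and $\eta(y)=-y$, and set
\[ Q_\ve=\{(y,t)\in\mathcal L\x D^2\mid y^2=ts+\ve s'\}. \]
Then $Q_0=(F\x D^2)/(\eta\x-1)$, and for small $\ve\ne0$ the surface $Q_\ve$ is a smoothing of its nodes. The smoothing and the resolution of a node are diffeomorphic rel boundary; so $Q_\ve\cong Q(\eta)$. The function $t$ is a Lefschetz fibration on $Q_\ve$. Its critical points correspond to those of the branched cover, and at each of them two zeros of $ts+\ve s'$ come together. Hence its vanishing cycles are symmetric curves.
\end{proof}

For two involutions, let $\G(\eta_1,\eta_2)$ be the subgroup of the mapping class group of $F$ generated by $\eta_1$, $\eta_2$, and the twists about all curves which are symmetric for $\eta_1$ or for $\eta_2$.

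\begin{prop}\label{move} If $k\ge3$ and $h\in\G(\eta_1,\eta_2)$, then
\[ W(\eta_1,\dots,\eta_{k-1},\eta_k)\cong W(\eta_1,\dots,\eta_{k-1},h\eta_kh^{-1}).\]
\end{prop}
\begin{proof} Let $F\x D$ be the neighborhood of a fiber of $W'=W(\eta_1,\dots,\eta_{k-1})$ along which the last summand is attached. The two manifolds differ by regluing this summand by $h\x\text{id}$. It therefore suffices to find a diffeomorphism of $W'$ which restricts to $h\x\text{id}$ on $F\x D$, and we may assume that $h$ is one of the given generators. Then $h$ is the monodromy around a loop of regular values, either for the given fibration of $W'$ or for one modified as in Lemma~\ref{vc}. Drag $D$ around this loop by an isotopy of $S^2$ supported away from the critical values, and lift the isotopy to $W'$.
\end{proof}

\section{A fibration on $Z(X,C,g)$}\label{Z}

From now on $g\ge1$. We first recall Construction I. Let $K_g$ be the $(2g+1,-2)$-torus knot. Its fiber $P$ is a regular neighborhood of a chain of curves $a_1,\dots,a_{2g}$, and its monodromy is
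\[ \vp=t_{a_1}^{\ve}\cdots t_{a_{2g}}^{\ve}, \]
where the sign $\ve=\pm1$ will play no role. Let $M_{K_g}$ be the result of $0$-surgery on $K_g$. The fiber sum $Y_{h,g}$ of $h$ copies of $S^1\x M_{K_g}$ is a $\Sig_g$-bundle over a surface of genus $h$, with a section $S$ of square $0$. If $C\subset X$ has genus $h$, then
\[ Z(X,C,g)=X\#_{C=S}Y_{h,g}. \]
We use the natural gluings throughout. The copies of $S^1\x M_{K_g}$ are summed by the identity of the fiber, fibers are framed by the base, and $S$ is framed by the product structure on the boundary of the knot exterior. The complement of $S$ is then the $P$-bundle, trivialized along $\bd P$, whose monodromy around a loop $x$ is $\vp^{u(x)}$, for a primitive class $u\in H^1(S;\Z)$. The identification of $S$ with $C$ may be arbitrary.

Call a subsurface $P\subset F$ a {\bf page} for $\eta$ if it has genus $g$ and connected boundary and is disjoint from $\eta(P)$. The rest of $F$ is then the double cover of a disk branched at $2n$ points. When a page has been identified with the fiber of $K_g$ by the choice of a chain $a_1,\dots,a_{2g}$, we extend $\vp$ to $F$ by the identity and put
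\[ \eta_P=\vp\,\eta\,\vp^{-1}. \]
The whole configuration $(F,\eta,P,\{a_i\})$ is unique up to diffeomorphism. For each $i$ there is a proper arc in $P$ which meets $a_i$ once and misses the other $a_j$. Extend its image in $F/\eta$ across the complementary disk to two branch points. We obtain a symmetric curve $v_i$ for $\eta$ which meets $a_i$ once and misses the other $a_j$.

\begin{lem}\label{hopf} The twists about the curves $a_i$ and $\eta(a_i)$ lie in $\G(\eta,\eta_P)$.
\end{lem}
\begin{proof} Suppose that $t_{a_1},\dots,t_{a_{i-1}}$ lie in this group. Put $v_i'=t_{a_i}^\ve(v_i)$. The curve $\vp(v_i)=t_{a_1}^\ve\cdots t_{a_{i-1}}^\ve(v_i')$ is symmetric for $\eta_P$; so the twist about $v_i'$ lies in the group. Since $a_i$ and $v_i$ meet once, $a_i=t_{v_i}^\ve(v_i')$, and $t_{a_i}$ lies in the group too. Finally, conjugate by $\eta$.
\end{proof}

Now write $X(n,k)$ as the resolution of $(\Sig_{n-1}\x C)/(\iota\x\iota)$, where $C$ has genus $k-1$ and $\iota$ denotes the hyperelliptic involution of either factor.

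\begin{prop}\label{ZW} For $k\ge3$ and any identification of $S$ with $C$,
\[ Z(X(n,k),C,g)\cong W(\eta_P,\eta,\dots,\eta)\qquad\text{($k$ entries)}. \]
\end{prop}
\begin{proof} Divide the $2k$ branch points in $C/\iota=S^2$ into pairs, surround the pairs by disjoint circles, and choose one lift $\gamma_i\subset C$ of each circle. Nonzero elements of $H_1(C;\Z/2)$ correspond to proper nonempty even subsets of the branch set, up to complement, and $\gamma_i$ corresponds to the $i$th pair. Diffeomorphisms of $C$ which commute with $\iota$ act on the pair $(X(n,k),C)$. They induce every permutation of the branch points, and by A'Campo's theorem \cite{AC} they induce every element of the level $2$ subgroup of the symplectic group. This subgroup acts transitively on the primitive vectors in each mod $2$ class. We may thus assume that $u$ is dual to $\gamma_1+\dots+\gamma_j$ for some $1\le j\le k-1$, with whichever orientations of the $\gamma_i$ we like. The complement $E$ of $S$ is then obtained from $P\x C$ by cutting along these curves and regluing by $\vp$.

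Let $B$ be the complement in $\Sig_{n-1}$ of two disks which are interchanged by $\iota$. Form the bundle over $C$ whose fiber at $y$ is $E_y\cup B\cup E_{\iota y}\cong F$. It has an involution covering $\iota$, and the desingularized quotient is $Z(X(n,k),C,g)$. Away from the first $j$ circles, this quotient is that of $F\x C$ by $\eta\x\iota$. Across each of these circles it is reglued by $\vp$ on one page and by the identity elsewhere. Hence it is $W(\eta_P,\dots,\eta_P,\eta,\dots,\eta)$, with $j$ entries $\eta_P$. Both $\eta$ and $\eta_P$ occur, and $\vp\in\G(\eta,\eta_P)$ by Lemma~\ref{hopf}. Proposition~\ref{move} now lets us reduce $j$ to $1$.
\end{proof}

\section{Some complex surfaces}\label{complex}

Let $p$ and $q$ be coprime odd positive integers with $N=pq\ge3$. We shall construct a surface on which the dihedral group
\[ D_N=\langle\rho,\eta\mid\rho^N=\eta^2=(\rho\eta)^2=1\rangle \]
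acts. Let $A$ be the double cover of a disk branched at $2n-1$ points $x_1,\dots,x_{2n-1}$ on a line. It is a regular neighborhood of the chain $c_1,\dots,c_{2n-2}$, where $c_i$ lies over the segment $[x_i,x_{i+1}]$. Let $\beta\subset A$ be the arc lying over the segment from $x_1$ to the boundary. It meets the chain in one point of $c_1$.

Let $D_N$ act on the annulus $\{\frac12\le|z|\le2\}$ by $\rho(z)=e^{2\pi i/N}z$ and $\eta(z)=1/z$. Replace small disks around the points $e^{2\pi ij/N}$ by copies $A_j$ of $A$. Do this equivariantly, so that $\eta$ acts on $A_0$ as the deck transformation, and so that the ends of each copy of $\beta$ lie on the unit circle. Call the resulting surface $U$. The unit circle and the copies of $\beta$ give an invariant simple closed curve $v_0$. Together with the $N$ chains it forms a configuration which we call the {\bf star}, and $U$ is a regular neighborhood of the star.

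The fiber $P_0$ of the $(p,q)$-torus knot has genus $\frac12(p-1)(q-1)$. (It is a disk if $p$ or $q$ is $1$.) Its monodromy is freely isotopic to a map $\tau$ of order $N$ which generates a free action on $\bd P_0$. Glue $P_0$ to the outer boundary of $U$ so that $\rho$ extends as a generator of this cyclic group, and glue a second copy $\eta(P_0)$ to the inner boundary. We obtain an action of $D_N$ on a closed surface $F$, and we choose an invariant complex structure. The reflection $\eta$ fixes $2n-1$ points of $A_0$ and the point $z=-1$. So it is an involution in the sense of \S\ref{sums}, with
\begin{equation}\label{g}
G-1=npq-p-q,\qquad 2g=npq-p-q-n+2 .
\end{equation}
The curve $v_0$ and the curves of the chain in $A_0$ are symmetric for $\eta$. Put $\eta'=\rho\eta\rho^{-1}$. Since $\eta'\eta=\rho^2$ and $N$ is odd, $\eta$ and $\eta'$ generate $D_N$.

For $k\ge3$ let $\widetilde C\to\PO$ be the $D_N$-cover branched at $2k$ points with local monodromies $\eta',\eta',\eta,\dots,\eta$. Its genus is $N(k-2)+1\ge2$. Only reflections have fixed points on $\widetilde C$. Therefore the singularities of $(F\x\widetilde C)/D_N$ are nodes, and its canonical class is ample. Its resolution
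\[ S(n,k;p,q) \]
is a minimal surface of general type, a standard isotrivial surface in the sense of \cite{Se}. We have
\[ c_1^2(S(n,k;p,q))=4(k-2)(npq-p-q). \]
The projection to $F/D_N$ has multiple fibers of multiplicities $p$ and $q$. The projection to $\widetilde C/D_N$ gives:

\begin{prop}\label{SW} $S(n,k;p,q)\cong W(\eta',\eta,\dots,\eta)$.
\end{prop}

\section{Monodromy groups}\label{mono}

We recall some facts about winding numbers \cite{HJ,CS2}. An {\bf $r$-spin structure} $\phi$ on an oriented surface is a $\Z/r$-cohomology class of its unit tangent bundle which takes the value $1$ on the fiber. On $F$ these exist when $r$ divides $2G-2$. A {\bf framing} of a surface with boundary is the same thing with $\Z$ coefficients. These structures form an affine space over the first cohomology of the surface. An oriented simple closed curve $a$ has a winding number $\phi(a)$, which changes sign with the orientation, and $a$ is {\bf admissible} if $\phi(a)=0$. The winding numbers of the boundary curves of a pair of pants add up to $\pm1$, and
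\[ \phi(t_a(b))=\phi(b)\pm(a\cdot b)\,\phi(a). \]
In particular, the twist about a nonseparating curve preserves $\phi$ if and only if the curve is admissible.

By an {\bf $E$-tree} we mean a family of simple closed curves, any two of which are disjoint or meet once transversely, whose intersection graph is a tree containing the Dynkin diagram $E_6$. Part (a) of the next theorem is a special case of \cite[Theorem B]{CS2}, and part (b) is proved in \cite{CS1}.

\begin{thm}[Calderon and Salter]\label{CS}
{\rm (a)} Let $U$ be a regular neighborhood of an $E$-tree, and suppose that its genus is at least $5$. Let $U^+$ be obtained from $U$ by attaching disjoint $1$-handles (possibly none), and complete the core of each handle to a simple closed curve by a nonseparating arc in $U$. Give $U^+$ the framing for which these curves and the curves of the tree are admissible. Then the twists about all these curves generate the stabilizer of the framing rel boundary. In particular, the group which they generate contains the twist about every admissible nonseparating curve in $U^+$.

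{\rm (b)} Suppose that an $E$-tree cuts a closed surface of genus at least $5$ into polygons with $4(k_1+1),\dots,4(k_m+1)$ sides, and let $r=\gcd(k_1,\dots,k_m)$. Then the twists about its curves generate the stabilizer of an $r$-spin structure.
\end{thm}

We return to the surface $F$ of \S\ref{complex}, and write $\G=\G(\eta,\eta')$ and $r=G-1$.

\begin{lem}\label{spin} The group $\G$ preserves an $r$-spin structure on $F$.
\end{lem}
\begin{proof} The first cohomology of $F$ is the direct sum of those of the $A_j$, $P_0$, and $\eta(P_0)$. We may therefore define a $2r$-spin structure $\phi$ by prescribing its restrictions to these subsurfaces. On $A_j$, require that the curves of the chain be admissible. Since $P_0$ is the fiber of a knot in $S^3$, the map $\tau^*-1$ is invertible on $H^1(P_0;\Z)$. Hence $\tau$ fixes exactly one $2r$-spin structure on $P_0$. Use this one on $P_0$ and its image on $\eta(P_0)$. Then $\phi$ is $D_N$-invariant. A curve $v$ which is symmetric for $\eta$ or $\eta'$ satisfies $\phi(v)=-\phi(v)$ in $\Z/2r$. So it is admissible for the mod $r$ reduction of $\phi$.
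\end{proof}

Since $\rho\in\G$, the twists about all the curves of the star lie in $\G$. The star is an $E$-tree, and the genus $N(n-1)$ of $U$ is at least $5$ unless $(n,N)=(2,3)$. We exclude this case until the end of the section. Frame $U$ so that the curves of the star are admissible. By Theorem~\ref{CS}(a),
\begin{equation}\label{neck}
t_d\in\G\ \text{ for every admissible nonseparating curve } d\subset U.
\end{equation}

When $p$ and $q$ are both greater than $1$ we must also reach the handles of $P_0$. In this case we assume that $n\ge3$. Each $A_j$ then contains a nonseparating curve of winding number $1$, namely the third boundary curve of a pair of pants bounded by $c_1$ and $c_3$. Fix such a curve $e\subset A_2$.

\begin{lem}\label{push} Suppose that $n\ge3$ and $p,q>1$. If $d$ is any simple closed curve in $F$ which crosses $e$ exactly once, then for some integer $m$ the twist about $t_e^m(d)$ lies in $\G$.
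\end{lem}
\begin{proof} Cut $F$ along $e$. Because $e$ has winding number $1$, we can cap one of the two new boundary circles with a disk over which the framing of $U$ extends. Let $*$ be the center of this disk, and cap the other circle with a punctured disk. This turns $U\subset F$ into surfaces $U'\subset F'$. Let $\Lambda$ be the group of mapping classes of $(F',*)$ which are induced by diffeomorphisms of $F$ that fix a neighborhood of $e$ and represent elements of $\G$. Let $\Pi$ be the intersection of $\Lambda$ with the point-pushing subgroup $\pi_1(F',*)$. We claim that
\[ \Pi=\pi_1(F',*). \]

Granting this, choose an admissible curve $d_0\subset U$ which crosses $e$ once. (The winding number can be adjusted by twisting about $e$.) In $F'$ both $d_0$ and $d$ become embedded arcs from $*$ to the puncture. Any two such arcs differ by a point push, since each can be shrunk toward the puncture. Thus an element of $\G$ takes $d_0$ to some $t_e^m(d)$, and the lemma follows from \eqref{neck}.

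To prove the claim, choose disjoint proper arcs $\alpha_i$ in $P_0$ which cut it into a disk and have their ends near the positive real axis. Prolong them parallel to this axis until they reach $\bd A_0$. In $A_0/\eta$ join the two ends of $\alpha_i$ to $x_1$ and $x_{2n-1}$ by disjoint arcs which otherwise miss $[x_1,x_{2n-1}]$. We obtain a symmetric curve $w_i$ for $\eta$. It consists of $\alpha_i$, $\eta(\alpha_i)$, and two arcs in $A_0$. One of these arcs meets the chain of $A_0$ only in a point of $c_1$, and the other only in a point of $c_{2n-2}$.

Extend $A_0$ by a thin finger in $U'$ so that $*$ lies on its boundary. Attach disjoint $1$-handles to $A_0$ inside $U'$, missing the arcs $\alpha_i$ and $\eta(\alpha_i)$, so that $U'$ deformation retracts to the union. Complete the core of each handle to an admissible curve $d_j$ by a nonseparating arc in $A_0$. This is possible, for we can take an arc which crosses a curve of winding number $1$ once, and then twist about that curve. Let $\mathcal C$ consist of the curves $w_i$, the curves $d_j$, and the chain of $A_0$. For each $c\in\mathcal C$ the complement $A_0\setminus c$ is connected and $t_c\in\Lambda$.

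Next note that $\pi_1(A_0,*)\subset\Pi$. Indeed, this group is generated by simple loops which are freely isotopic in $U'$ to curves of the chain. The push along such a loop is the difference of the twists about its two push-offs. Both push-offs are admissible, because the framing extends over $*$. Thus \eqref{neck} applies to them.

Let $\widetilde F\to F'$ be the covering space which corresponds to $\Pi$. Since $\Pi$ is normal in $\Lambda$, each $t_c$, $c\in\mathcal C$, has a lift $\tilde t_c$ which fixes the base point. Take $t_c$ to be supported in a thin annulus. On each component of the preimage of the complement of this annulus, $\tilde t_c$ is the identity as soon as it fixes one point. By looking at a short arc across the annulus, we also see:
\begin{enumerate}
\item[($\dagger$)] If $\tilde t_c$ is the identity on both sides of a lift of $c$, then this lift has degree one.
\end{enumerate}
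Call a component $\widetilde A$ of the preimage of $A_0$ {\em good} if it has degree one and each $\tilde t_c$ is the identity on the part of $\widetilde A$ which lies outside the annulus of $c$. Since $A_0\setminus c$ is connected, the second condition need only be checked at one point. The component containing the base point is good.

Suppose that $\widetilde A$ is good. By ($\dagger$), every lift of a $d_j$ or $w_i$ which meets $\widetilde A$ has degree one. So a lift of a handle of $U'$ which starts on $\widetilde A$ also ends there. A lift of $\alpha_i$ or $\eta(\alpha_i)$ with an end on $\widetilde A$ belongs to a degree one lift of $w_i$. Of the two arcs of this lift which lie over $A_0$, one is in $\widetilde A$. Call the other $\tilde s$, and let $\widetilde A'$ be the component containing it. A path running beside the lift of $\alpha_i$ or $\eta(\alpha_i)$ misses all the annuli; so each $\tilde t_c$ fixes a point of $\bd\widetilde A'$.

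It remains to see that $\widetilde A'$ has degree one. Say that $\tilde s$ lies over the arc which meets $c_1$; the other case is the same. Both ends of $\tilde s$ are joined to $\widetilde A$ by paths which miss the preimage of the chain. Hence $\tilde t_{c_1}$ fixes both ends, and by ($\dagger$) the lift $\tilde c_1$ which meets $\tilde s$ has degree one. Now $\tilde t_{c_2}$ is the identity on the part of $\tilde s\cup\tilde c_1$ outside the annulus of $c_2$, since this set is connected. So the lift of $c_2$ which meets $\tilde c_1$ has degree one. Continuing along the chain, we find that $\widetilde A'$ has degree one, and so it is good.

Since $\widetilde F$ is connected, all the components are good. It follows that $\Pi$ contains the normal subgroup generated by $\pi_1(U')$ and the $w_i$. The same argument, with $\eta'$ and $A_1$ in place of $\eta$ and $A_0$, shows that $\Pi$ contains the normal subgroup generated by the $\rho(w_i)$. Collapsing $U'$ to a point leaves the wedge of $P_0/\bd P_0$ and its image under $\eta$. There the curves $w_i$ and $\rho(w_i)$ impose the relations $x=\eta(x)$ and $x=\eta'(x)$ for all $x\in\pi_1(P_0/\bd P_0)$. Since $\eta'\eta=\rho^2$ generates the same group as $\tau$, the quotient of $\pi_1(F')$ by our two normal subgroups is
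\[ \pi_1(P_0/\bd P_0)\big/\langle x=\tau(x)\rangle . \]
This is a quotient of the fundamental group of the open book of the torus knot, that is, of $\pi_1(S^3)$. Hence $\Pi=\pi_1(F',*)$.
\end{proof}

We can now compare the two monodromy groups. The case $(n,N)=(2,3)$ is again allowed.

\begin{prop}\label{key} Suppose that $q=1$ or that $n\ge3$. Then there is a page $P\subset F$ for $\eta$, with a chain $a_1,\dots,a_{2g}$, such that
\[ \vp\in\G(\eta,\eta')\qquad\text{and}\qquad\rho\in\G(\eta,\eta_P). \]
\end{prop}
\begin{proof} First assume that $(n,N)\ne(2,3)$, so that $g\ge2$ and $G\ge5$. If $P_0$ is a disk, put $U^+=U$. Otherwise let $U^+$ be the union of $U$ with neighborhoods of disjoint arcs $\alpha_i$ which cut $P_0$ into a disk. Complete each $\alpha_i$ to a closed curve by an arc in $U$ which crosses $e$ once. By Lemma~\ref{push} we may choose these arcs so that the twists about the resulting curves lie in $\G$. In either case Theorem~\ref{CS}(a) gives a framing $\phi$ of $U^+$, extending that of $U$, such that the twist about each admissible nonseparating curve lies in $\G$.

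Join $A_1,\dots,A_{(N-1)/2}$ and the handles of $P_0$ by bands in the region $|z|>1$. This gives a page $P_1\subset U^+$ for $\eta$. Choose a geometric symplectic basis $\{y_i,z_i\}$ of $P_1$ whose first pair is $c_1,c_2\subset A_1$. The Arf invariant of the framing on $P_1$ is
\[ \sum_{i=1}^g(\phi(y_i)+1)(\phi(z_i)+1)\pmod 2 . \]
We can also find a page with the other Arf invariant. In $F/\eta$, join the image of $P_1$ by an arc to a circle which surrounds the segment $[x_1,x_2]$ in $A_0/\eta$. A neighborhood of the union lifts to a subsurface of $U^+$ which contains $P_1$ and is disjoint from its image under $\eta$. The lift of the circle is parallel to $c_1\subset A_0$, and so it is admissible. Inside this subsurface, replace $y_1$ by its band sum with the lifted circle, along a band which misses the other basis curves. This changes $\phi(y_1)$ from $0$ to $\pm1$. A neighborhood of the new basis, joined up by bands, is a page with the opposite Arf invariant.

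Two framings of a surface of genus $g\ge2$ with one boundary component are equivalent when their Arf invariants agree \cite{Ka}. Hence one of our two pages, say $P$, is a regular neighborhood of a chain $a_1,\dots,a_{2g}$ of admissible curves. Each $t_{a_i}$ lies in $\G$, and so $\vp\in\G$.

For the second assertion, take the symmetric curve $v_1$ of \S\ref{Z}, which meets only $a_1$. In the disk complementary to the image of $P$ in $F/\eta$, start at one end of the arc defining $v_1$, and run through the remaining $2n-2$ branch points by a path of arcs which otherwise misses that arc. These arcs lift to a chain of symmetric curves. We now have an $E$-tree $\mathcal T$ with center $v_1$ and three legs: the $a_i$, the $\eta(a_i)$, and this last chain. It has $2G+1$ curves.

If we omit the end of the third leg, the remaining tree has a perfect matching. So its $2G$ curves have unimodular intersection matrix; they form a basis of $H_1(F;\Z)$, and their complement is a disk. The omitted curve divides this disk in two. The union of the curves of $\mathcal T$ is $\eta$-invariant and contains every fixed point; so $\eta$ interchanges the two disks. There are $2G$ intersection points, and hence each disk is a polygon with $4G$ sides. By Theorem~\ref{CS}(b), the twists about $\mathcal T$ generate the stabilizer of an $r$-spin structure $\psi$, where $r=G-1$. By Lemma~\ref{hopf}, this stabilizer is contained in $\G(\eta,\eta_P)$.

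The twists about $\mathcal T$ also lie in $\G$. Its curves are therefore admissible both for $\psi$ and for the $r$-spin structure of Lemma~\ref{spin}. Since they span $H_1(F;\Z)$, the two structures are equal. Thus $\rho$ preserves $\psi$, and $\rho\in\G(\eta,\eta_P)$.

Finally let $(n,N)=(2,3)$, so that $g=1$ and $G=3$. Take $P=A_1$ with its chain. Let $H$ be the group generated by the twists about the star, which is now the diagram $\widetilde E_6$. Then $\vp\in H\subset\G$, and $H\subset\G(\eta,\eta_P)$ by Lemma~\ref{hopf}. So it suffices to show that $\rho\in H$.

Omitting $c_2\subset A_0$ from the star leaves an $E_6$ configuration whose complement is a disk. The Garside element of the corresponding Artin group gives an element $\Delta\in H$ which permutes the six curves by the diagram involution \cite{BS}, just as $\eta$ does. By the Alexander method \cite[\S2.3]{FM}, $\eta^{-1}\Delta$ has a representative which preserves each of the six curves. It fixes the three intersection points on $v_0$; so it preserves the orientation of $v_0$, and then of every curve. Hence it is isotopic to the identity, and $\eta\in H$. Since $\rho$ normalizes $H$, we also have $\eta'\in H$, and therefore $\rho\in H$.
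\end{proof}

\section{How to make $Z(X,C,g)$ complex}

We can now pass from the complex surface to the symplectic sum by changing one summand at a time. Let $P$ be the page of Proposition~\ref{key}, and apply Proposition~\ref{move} twice. First use $\vp\in\G(\eta',\eta)$ to change the third entry, and then use $\rho^{-1}\in\G(\eta,\eta_P)$ to change the first:
\begin{align*}
W(\eta',\eta,\eta,\eta,\dots,\eta)&\cong W(\eta',\eta,\eta_P,\eta,\dots,\eta)\\
&\cong W(\eta,\eta,\eta_P,\eta,\dots,\eta).
\end{align*}
Propositions~\ref{SW} and~\ref{ZW} identify the two ends, and we get:

\begin{thm}\label{main} Let $n\ge2$ and $k\ge3$, and let $p$ and $q$ be coprime odd positive integers with $pq\ge3$. If $n=2$, assume that $q=1$. Set
\[ g=\tfrac12(npq-p-q-n+2). \]
Then $Z(X(n,k),C,g)$ is diffeomorphic to the minimal surface of general type $S(n,k;p,q)$.
\end{thm}

Taking $q=1$ gives $g=\frac12(p-1)(n-1)$, which is an arbitrary positive multiple of $n-1$. In particular,
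\[ Z(E(k),C,g)\cong S(2,k;2g+1,1)\qquad\text{for all $k\ge3$ and $g\ge1$}. \]
For larger $n$, allowing both multiplicities gives many more values of $g$.

\begin{lem} If $n$ is even, the integers $g$ of the form \eqref{g}, with $p$ and $q$ odd and coprime, have density one.
\end{lem}
\begin{proof} Fix an odd $p$ and put $\ell=np-1$. As $q=2s+1$ varies, $g=\frac12(p-1)(n-1)+s\ell$ runs through a progression of density $1/\ell$. The terms with $\gcd(p,q)>1$ have density at most $w(p)/\ell$, where $w(p)$ is the sum of the reciprocals of the primes dividing $p$. We claim that for each $\delta>0$ the sum of $1/\ell$ diverges when it is taken over those primes $\ell=np-1$ for which $p$ is odd and $w(p)<\delta$. Given this, choose finitely many such primes for which the sum lies between $R$ and $R+1$. By the Chinese remainder theorem, the integers which are not represented have upper density at most $e^{-R}+\delta(R+1)$. This can be made arbitrarily small.

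To prove the claim, let $M$ be the product of the primes up to $D\ge2$. Since $n$ is even, there is a $p_0$ such that $p_0(np_0-1)$ is prime to $M$. Consider the primes $\ell\equiv np_0-1\pmod{nM}$. For these, $p$ has no prime factor up to $D$. By Dirichlet's theorem, the sum of $1/\ell$ over such $\ell\le x$ is asymptotic to
\[ \lambda(x)=\frac{\log\log x}{|(\Z/nM)^\x|}. \]
For a prime $d>D$, the $\ell$ with $d\mid p$ are at least $d$ and lie in one class mod $nMd$. By the Brun-Titchmarsh inequality \cite{MV} and partial summation, they contribute at most $c(1+\lambda(x))/d$ to this sum, where $c$ is an absolute constant. Multiply by $1/d$ and sum over $d>D$. We find that for large $x$ the average of $w(p)$, with weights $1/\ell$, is at most $2c/D$. Once $4c/D<\delta$, at least half of the weight is carried by primes with $w(p)<\delta$.
\end{proof}

\begin{cor}\label{almost} Let $n\ge2$ and $k\ge3$. Then $Z(X(n,k),C,g)$ is diffeomorphic to a minimal surface of general type whenever $n-1$ divides $g$. If $n$ is even, this holds for all $g$ outside a set of density zero.
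\end{cor}

Since $Z(X(n,k),C,g)$ does not depend on the way in which $g$ is represented, the theorem also gives diffeomorphisms between complex surfaces. The converse below follows from the formula for $c_1^2$.

\begin{cor}\label{pq} For $n,k\ge3$, the surfaces $S(n,k;p,q)$ and $S(n,k;p',q')$ are diffeomorphic if and only if $npq-p-q=np'q'-p'-q'$.
\end{cor}

For example, $S(3,k;3,5)\cong S(3,k;19,1)$ for all $k\ge3$.

The hypothesis $k\ge3$ cannot be dropped. According to \cite[\S6]{FS}, $W(\eta_P,\eta)$ is the knot surgery manifold $E(n)_{K_g}$, which has no complex structure. For $g$ as in Theorem~\ref{main}, a single fiber sum with $M(n,g)$ turns it into a complex surface. The same is true of a fiber sum with a second copy of itself. This gives $W(\eta_P,\eta,\eta_P,\eta)$, the manifold $Y(n;K_g,K_g)$ of Construction III, which is thus diffeomorphic to $S(n,4;p,q)$.

\section{Construction II}

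Let $L=\{k_1,\dots,k_s\}$ be a set of positive integers. In \cite[\S4]{FS} the manifold $Y'_{1,g,L}$ is formed by summing the $Y_{g,k_i}$, along their genus $g$ sections, to $s$ distinct fibers of $Y_{1,g}$. The section of $Y_{1,g}$ and fibers of the $Y_{g,k_i}$ combine to give a surface $S'$ of genus $h=1+\sum k_i$ and square $0$. If $C\subset X$ has genus $h$, then
\[ Z'_{1,g,L}(X,C)=X\#_{C=S'}Y'_{1,g,L}. \]
The part of $C$ which comes from $Y_{g,k_i}$ is a copy $P_i$ of the fiber of the knot $K_{k_i}$. The pair $(X,C)$ and $Y'_{1,g,L}$ are called {\bf complementary} if each curve in the chain of each $P_i$, placed on $C\x\{\text{point}\}$, bounds an embedded disk of self-intersection $-1$ in the complement of a neighborhood of $C$. For example, this holds for $X=X(n,k)$ and $L=\{k-2\}$ when the chain is identified with a chain of curves symmetric for $\iota$. This follows from Lemma~\ref{vc} with the two factors interchanged.

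The piece of $Z'_{1,g,L}(X,C)$ which comes from $Y_{g,k_i}$ is a bundle with fiber $P_i$ over a genus $g$ surface $P$ with one boundary component. It is obtained from $P_i\x P$ by cutting along $P_i\x b_j$ and regluing by the monodromy of $K_{k_i}$. Here $b_1,\dots,b_g$ are disjoint curves in $P$ with connected complement. Spread the Dehn twists in this monodromy over parallel copies of the $b_j$. Each step of the regluing is then a twist, in the direction $a$, along a torus $a\x b$, where $a$ is a curve of the chain in $P_i$.

By a lemma of Gompf \cite[Lemma 2.2]{Go}, such a twist does not change the diffeomorphism type if $a\x\{\text{point}\}$ bounds an embedded disk whose interior misses the torus and whose framing differs by $\pm1$ from that of the torus. Join $\bd P$ to an outermost copy $b$ by an arc which misses the other copies. The product of $a$ with this arc, together with the disk supplied by complementarity, is a disk of the required kind. We may therefore undo the twists one at a time.

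When this is done, every $Y_{g,k_i}$ has been replaced by a product. So $Y'_{1,g,L}$ has become the fiber sum of $Y_{1,g}$ with a trivial $\Sig_g$-bundle, and $S'$ has become its section. The complement of this section is the $P$-bundle with monodromy $\vp^{u'}$, for a primitive class $u'\in H^1(S';\Z)$. Any two primitive classes are related by a diffeomorphism of the base. Hence this bundle with section is isomorphic to $(Y_{h,g},S)$, and we have:

\begin{thm}\label{II} If $(X,C)$ and $Y'_{1,g,L}$ are complementary, then $Z'_{1,g,L}(X,C)$ is diffeomorphic to $Z(X,C,g)$, formed with a suitable identification of $S$ with $C$.
\end{thm}

For $X=X(n,k)$ the identification is immaterial by Proposition~\ref{ZW}. In particular, this applies to the elliptic surfaces, which are the examples given for this construction in \cite{FS}.

\begin{cor} Let $k\ge3$ and $g\ge1$. If $(E(k),C)$ and $Y'_{1,g,L}$ are complementary, then $Z'_{1,g,L}(E(k),C)$ and $Z(E(k),C,g)$ are both diffeomorphic to the complex surface $S(2,k;2g+1,1)$.
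\end{cor}

\end{document}
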